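\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\title[A maximum principle for rigidity on the 2-torus]{Anosov endomorphisms on the 2-torus:\\ A maximum principle for rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C15; Secondary: 37D20.}
\keywords{Smooth conjugacy, periodic data, Anosov endomorphisms.}

\begin{document}

\begin{abstract}
We give a short proof that a conjugacy between Anosov endomorphisms of the 2-torus is smooth if it preserves the Lyapunov exponents of periodic points. A ratio of lengths of arcs is shown to be constant by looking at its maximum, and no measure theory is needed. For $C^k$ maps the conjugacy is $C^k$ if $k=2$, if $k=\infty$, if $k$ is not an integer, or if there is no resonance of order $k$. In the remaining case it is $C^{k-\eps}$, and examples show that the $C^k$ conclusion stated by Cantarino and Var\~ao can fail for every integer $k\geq3$.
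\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rigidity of Anosov endomorphisms of $\T^2$, that is, of uniformly hyperbolic local diffeomorphisms with one stable and one unstable direction along each orbit. Anosov diffeomorphisms are included. Suppose that two such maps are conjugate, $h\circ f=g\circ h$. If $h$ is a diffeomorphism, the chain rule shows that every periodic point $p$ of $f$ has the same Lyapunov exponents as $h(p)$. The rigidity problem asks for the converse.

Cantarino and Var\~ao \cite[Theorem A]{CV} state the converse as follows: if $f$ and $g$ are $C^k$, $k\geq2$, and $h$ is homotopic to the identity and preserves periodic exponents, then $h$ is $C^k$. Our purpose is to give a simpler proof. For integers $k\geq3$ the statement needs a correction, because of resonances. Let $D^s_n$ and $D^u_n$ be the norms of $Df^n$ on the stable and unstable directions along an orbit. We call $f$ \emph{$k$-nonresonant} if each of the ratios
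\begin{equation}\label{eq:res}
 \frac{D^\sigma_n}{(D^u_n)^i\,(D^s_n)^j},\qquad \sigma\in\{s,u\},\quad i,j\geq0,\quad i+j=k,
\end{equation}
tends either to $0$ or to $\infty$ as $n\to\infty$, uniformly over all orbits. Every $f$ is $2$-nonresonant, since for $k=2$ the ratios are $1/D^u_n$, $1/D^s_n$, $D^u_n/(D^s_n)^2$ and $D^s_n/(D^u_n)^2$.

\begin{maintheorem}\label{thm:A}
Let $f,g:\T^2\to\T^2$ be $C^k$ Anosov endomorphisms, $2\leq k\leq\infty$, conjugated by a homeomorphism $h$. Assume that corresponding periodic points have the same Lyapunov exponents.
\begin{enumerate}
\item[(i)] The map $h$ is uniformly $C^k$ along stable and unstable leaves, and it is $C^r$ on $\T^2$ for every $r<k$. If $k=\infty$ or $k$ is not an integer, then $h$ is $C^k$.
\item[(ii)] If $k$ is an integer and $f$ is $k$-nonresonant, then $h$ is $C^k$. In particular, this holds for $k=2$.
\end{enumerate}
\end{maintheorem}

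For diffeomorphisms, this rigidity phenomenon is due to de la Llave, Marco and Moriy\'on \cite{MM,L87,LM,L92}. Endomorphisms were treated by Micena \cite{M}, by Cantarino and Var\~ao \cite{CV}, and by Gu and Shi \cite{GS}. These proofs obtain smoothness along leaves and then apply a regularity lemma such as Journ\'e's \cite{J}. For the leafwise step there are two main routes. One shows that $h$ matches SRB measures and uses their conditional densities \cite{L92,M}. The other shows that $h$ is Lipschitz on leaves, hence differentiable almost everywhere, then transports the derivative to all points, and finally raises the regularity. This is the route of Gogolev and Guysinsky \cite{GG}, which is followed in \cite{CV}. We replace these arguments by a maximum principle.

Theorem \ref{thm:A} does not give $C^k$ regularity in the presence of a resonance of order $k$, and no proof can do so in general.

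\begin{maintheorem}\label{thm:B}
For every integer $k\geq3$ there are a $C^k$ Anosov diffeomorphism $f$ and a $C^\infty$ Anosov diffeomorphism $g$ of $\T^2$, conjugated by a $C^1$ diffeomorphism $h$ homotopic to the identity, such that $h$ is not $C^k$, nor even $C^{k-1,1}$. For every integer $k\geq4$ there are also such examples in which $f$ and $g$ are Anosov endomorphisms of degree two.
\end{maintheorem}

For $k=3$ one can take for $g$ the cat map. In its eigencoordinates, $h$ is given near the origin by
\[
 h(x,y)=\Big(x+\eps\,x^2y\,\log\log\tfrac{1}{|(x,y)|},\ y\Big).
\]
The proof in \cite{CV} ends by applying Journ\'e's lemma with the integer exponent $k$, where the lemma does not hold. The resulting loss is allowed for in \cite[Theorem 1.3]{GS}, and Theorem \ref{thm:B} shows that it really occurs. We do not decide whether it occurs for non-invertible maps when $k=3$.

\subsection{Structure of the paper and comments on the results}

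Section \ref{sec:prelim} lists the standard facts that we use. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. The examples are built in Section \ref{sec:B} and play no part in that proof.

The idea is to attach to each stable or unstable arc $J$ a normalized ratio $R(J)$ between the lengths of $h(J)$ and $J$. The function $R$ is continuous and invariant, so it has a maximum. Its value on an arc is an average of its values on the pieces, so the maximum passes to subarcs. Iterates of these subarcs are dense, and hence $R$ is constant. This gives a formula for $h$ along leaves, from which $C^k$ regularity is read off. We need no Lipschitz estimate, quasi-isometry, almost everywhere differentiability, absolute continuity or invariant measure.

Lemmas \ref{lem:livsic} and \ref{lem:rho} are classical: they are Liv\v sic's theorem \cite{Liv} and the product formula for SRB densities and affine structures on leaves \cite{L92,KL}. We include their proofs. The closest earlier argument is Step 1 in the proof of \cite[Lemma 5]{GG}. It shows that the same ratio is constant, provided that $h$ is differentiable along the leaf at a point with dense orbit, and such a point is then found by constructing an invariant measure. Our contribution is to use a maximizing arc instead (Lemma \ref{lem:max}), which we have not seen elsewhere. The examples rest on the classical role of resonant monomials as obstructions in normal form theory \cite{S}.

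\section{Preliminary concepts}\label{sec:prelim}

\subsection{Inverse limit space}

Let $X_f$ be the space of full orbits $x=(x_n)_{n\in\mathbb Z}$ of $f$, with the metric $d(x,y)=\sum_n2^{-|n|}d(x_n,y_n)$. It is compact, and the shift $\tilde f$ is a homeomorphism. Each $x\in X_f$ determines lines $E^s(x)$, $E^u(x)$ at $x_0$, and stable and unstable curves tangent to them. The stable objects depend only on $x_0$. Since $f$ is a covering, a curve through $x_0$ lifts uniquely to a curve in $X_f$ through $x$. We call the lifts of the stable and unstable curves \emph{leaves}. Lengths and smoothness along a leaf refer to its projection $x\mapsto x_0$ to $\T^2$.

\subsection{Anosov endomorphisms: Standard facts}

We use the following facts from basic hyperbolic theory; see \cite{P,QXZ,AH}. Throughout, $C>0$ and $\theta\in(0,1)$ are uniform constants that may change from line to line.

\begin{enumerate}
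\item[(H1)] The local curves $W^s_{loc}(x)$ and $W^u_{loc}(x)$ are uniformly $C^k$, and they depend continuously on $x\in X_f$ in the $C^1$ topology. They consist of the points $y_0$ of orbits $y$ that stay close to $x$ at all times $n\geq0$, respectively $n\leq0$. Such orbits approach $x$ exponentially.
\item[(H2)] If $z$ is close to $x$, then $W^u_{loc}(x)$ meets $W^s_{loc}(z)$ in one point, which tends to $x_0$ as $z\to x$.
\item[(H3)] There is $\eps>0$ such that, if $d(x_i,y_i)\leq\eps$ for $|i|\leq N$, then $d(x_0,y_0)$ and the angles between $E^\sigma(x)$ and $E^\sigma(y)$, $\sigma=s,u$, are at most $C\theta^N$. (The bound on angles is the usual H\"older continuity of the splitting.)
\item[(H4)] For each $\eta>0$ there is $\delta>0$ such that, if $d(x,\tilde f^nx)<\delta$ with $n\geq1$, then some $p=\tilde f^np$ satisfies $d(\tilde f^ix,\tilde f^ip)<\eta$ for $0\leq i\leq n$.
\item[(H5)] Anosov endomorphisms of a torus are transitive \cite[Theorem 8.3.5]{AH}. Hence $\tilde f$ is transitive, and some point of $X_f$ has dense forward and backward orbits.
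\end{enumerate}

A lift $F:\R^2\to\R^2$ of $f$ is an Anosov diffeomorphism \cite{MP}. Its stable and unstable curves project to those of $f$ along the projected $F$-orbits. They form two transverse continuous foliations of the plane with uniformly $C^k$ leaves.

\subsection{Arcs and conjugacy}

Fix $\sigma\in\{s,u\}$. To treat both cases together, put $T=\tilde f$ if $\sigma=u$ and $T=\tilde f^{-1}$ if $\sigma=s$. Then $T$ expands the $\sigma$-leaves. Let $a_f(x)$ be the norm of its derivative along the leaf at $x$, and let $K=\max a_f>1$.

An \emph{arc} $J$ is a compact segment of a $\sigma$-leaf with length $|J|>0$. It is determined by its midpoint and its length, so the space of arcs is $X_f\times(0,\infty)$.

The conjugacy acts coordinatewise as a homeomorphism $h:X_f\to X_g$. By (H1) it sends local leaves into local leaves, and therefore arcs to arcs. The arc $hJ$ depends continuously on $J$. For short arcs this holds because the endpoints and the local leaves vary continuously, and long arcs can be subdivided.

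\subsection{Journ\'e's lemma}

\begin{theorem}[\cite{J}; see also {\cite[\S3.3]{KN}}]\label{thm:J}
Let $r>1$ be a non-integer. Consider two transverse continuous foliations of an open subset of $\R^2$, with uniformly $C^r$ leaves. A function that is uniformly $C^r$ along the leaves of both foliations is $C^r$.
\end{theorem}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We may assume that $k$ is finite, since the case $k=\infty$ follows by applying (i) to every finite $k$. Fix $\sigma$, and hence $T$.

\subsection{Two classical lemmas}

\begin{lemma}\label{lem:livsic}
There is a continuous $P:X_f\to(0,\infty)$ such that
\[
 \frac{a_g(hx)}{a_f(x)}=\frac{P(Tx)}{P(x)}.
\]
\end{lemma}

\begin{proof}
By hypothesis, $\varphi=\log a_g\circ h-\log a_f$ has zero sum over each periodic orbit. By (H3) for $f$ and $g$, and the uniform continuity of $h$, there is $\eps>0$ such that $|\varphi(x)-\varphi(y)|\leq C\theta^N$ whenever $d(x_i,y_i)\leq\eps$ for $|i|\leq N$.

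On a dense forward orbit, define $\log P(T^nz)=\sum_{0\leq i<n}\varphi(T^iz)$. Fix $N$. If two points $x$ and $T^nx$ of this orbit are close enough, then (H4) with $\eta=2^{-N}\eps$ gives $p=T^np$ with
\[
 |\varphi(T^ix)-\varphi(T^ip)|\leq C\theta^{N+\min(i,n-i)},\qquad 0\leq i\leq n.
\]
Summing, $|\log P(T^nx)-\log P(x)|\leq 2C\theta^N/(1-\theta)$. Thus $\log P$ is uniformly continuous, and it extends to $X_f$.
\end{proof}

For $x$ and $y$ on the same leaf, let
\[
 \rho_f(x,y)=\prod_{n\geq1}\frac{a_f(T^{-n}x)}{a_f(T^{-n}y)}.
\]

\begin{lemma}\label{lem:rho}
Let $\gamma$ be a unit speed parametrization of a leaf, with $\gamma(0)=x$. On any bounded interval, the product $\rho_f(x,\gamma(t))$ converges uniformly in $x$ and $t$, and the $C^{k-1}$ norm of $t\mapsto\log\rho_f(x,\gamma(t))$ is bounded independently of $x$.
\end{lemma}

\begin{proof}
Use arclength coordinates centered at the points $T^{-n}x$, oriented compatibly. Let $\tau_n$ represent $T^{-n}$, and let $\alpha_n$ represent $\log a_f$ on the leaf of $T^{-n}x$. The $\alpha_n$ are uniformly $C^{k-1}$ by (H1), and
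\begin{equation}\label{eq:tau}
 \log\frac{\tau_n'(t)}{\tau_n'(0)}=\sum_{m=1}^n\big(\alpha_m(0)-\alpha_m(\tau_m(t))\big).
\end{equation}
By hyperbolicity, $\|\tau_n\|_{C^j}=O(\theta^n)$ for $j=1$. Suppose that this holds for an integer $j\leq k-1$. By the chain rule, the $m$-th term of \eqref{eq:tau} is $O(\theta^m)$ in $C^j$. So the sums are bounded in $C^j$, and the estimate follows for $j+1$. It therefore holds for $j=\lfloor k\rfloor$, and the $m$-th term is $O(\theta^m)$ in $C^{k-1}$. The sums converge to $\log\rho_f(x,\gamma(t))$.
\end{proof}

\subsection{The maximum principle}

For an arc $J$ and a point $x\in J$, integrate with respect to arclength to define
\[
 \ell_f(x,J)=\int_J\rho_f(x,y)\,dy=\lim_{n\to\infty}|T^{-n}J|\prod_{m=1}^na_f(T^{-m}x).
\]
Define $\rho_g$ and $\ell_g$ in the same way, and put
\begin{equation}\label{eq:R}
 R(J)=\frac{\ell_g(hx,hJ)}{P(x)\,\ell_f(x,J)}
 =\lim_{n\to\infty}\frac{|hT^{-n}J|}{P(T^{-n}x)\,|T^{-n}J|}.
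\end{equation}
The second equality is Lemma \ref{lem:livsic}. Since $\log P$ is uniformly continuous and $T^{-n}J$ shrinks, the limit does not depend on $x\in J$. The function $R$ has three properties.

\begin{enumerate}
\item[(R1)] $R(TJ)=R(J)$. Moreover, if $\sigma=s$, then $R(J)$ depends only on the projection of $J$ to $\T^2$.
\item[(R2)] $R$ is positive and continuous.
\item[(R3)] If a point $x$ cuts $J$ into two arcs $J_1$ and $J_2$, then $R(J)$ is the average of $R(J_1)$ and $R(J_2)$ with the positive weights $\ell_f(x,J_1)$ and $\ell_f(x,J_2)$.
\end{enumerate}
Property (R1) follows from the limit in \eqref{eq:R}. Indeed, if $\sigma=s$ and $x_0=x_0'$, then $T^{-n}x$ and $T^{-n}x'$ have the same projection for $n\geq0$, and their distance tends to zero. Properties (R2) and (R3) follow from the quotient of integrals in \eqref{eq:R}.

\begin{lemma}\label{lem:max}
The function $R$ is constant.
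\end{lemma}

\begin{proof}
Every arc has an iterate with length in $[1,K]$, and such arcs form a compact set. By (R1) and (R2), $R$ attains its maximum $M$ over all arcs at some arc $J$. By (R3), $R=M$ on every subarc of $J$.

We may assume that an interior point $y$ of $J$ has a dense forward $T$-orbit. To see this, take $z$ with a dense forward $T$-orbit near the midpoint of $J$, and apply (H2). If $\sigma=u$, let $y$ be the point of $J$ with $y_0\in W^s_{loc}(z)$. If $\sigma=s$, take $y$ on the local unstable leaf of $z$ with $y_0$ in the projection of $J$, and replace $J$ by the arc through $y$ with the same projection, as (R1) allows. In both cases $d(T^ny,T^nz)\to0$.

Now let $I$ be any arc, and choose $n_j\to\infty$ such that $T^{n_j}y$ tends to the midpoint of $I$. Let $I_j$ be the arc with midpoint $T^{n_j}y$ and length $|I|$. For large $j$ it is contained in $T^{n_j}J$, so $R(I_j)=M$. Since $I_j\to I$, we get $R(I)=M$.
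\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Let $\gamma_f$ and $\gamma_g$ be unit speed parametrizations of the leaves through $x$ and $hx$, starting at these points. Orient them so that $h\circ\gamma_f=\gamma_g\circ\eta$ with $\eta$ increasing. Lemma \ref{lem:max} says that
\[
 \int_0^{\eta(t)}\rho_g(hx,\gamma_g(v))\,dv=M\,P(x)\int_0^t\rho_f(x,\gamma_f(v))\,dv.
\]
For $|t|\leq1$, compactness bounds $\eta(t)$ independently of $x$. By Lemma \ref{lem:rho}, both integrals are uniformly $C^k$ functions of their upper limits, with derivatives bounded away from zero. Hence $\eta$ is uniformly $C^k$.

This holds for $\sigma=s$ and for $\sigma=u$. So a lift of $h$ to $\R^2$ is uniformly $C^k$ along both foliations of $F$. By Theorem \ref{thm:J}, $h$ is $C^r$ for every non-integer $r$ with $1<r\leq k$.
\end{proof}

\subsection{Integer exponents}

It remains to recover the last derivative, which Journ\'e's lemma does not provide.

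\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
By (i), $W=D^{k-1}h$ is $\alpha$-H\"older for every $\alpha<1$. It suffices to show that $W$ has continuous derivatives along the stable and unstable leaves. Indeed, nearby points of the plane are joined by a stable and an unstable segment of $F$, so $W$ is then $C^1$.

Differentiating $h\circ f=g\circ h$ exactly $k-1$ times gives $W\circ f=\cC W+\Psi$, where
\[
 \cC B=(Dg\circ h)\,B(Df^{-1}\cdot,\dots,Df^{-1}\cdot).
\]
The term $\Psi$ involves derivatives of $h$ of order at most $k-2$, and of $f$ and $g$ of order at most $k-1$. So $\cC$ and $\Psi$ are $C^1$. Lift this equation to $X_f$, and invert it if $\sigma=s$. Keeping the same letters, we get $W\circ T=\cC W+\Psi$, where $\cC$ and $\Psi$ have continuous derivatives along leaves. For $y$ at leaf distance $t\leq1$ from $x$, the difference $\Delta(x,y)=W(y)-W(x)$ satisfies
\begin{equation}\label{eq:delta}
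\begin{gathered}
 \Delta(Tx,Ty)=\cC(x)\Delta(x,y)+\beta(x,y),\\
 \beta(x,y)=(\cC(y)-\cC(x))W(y)+\Psi(y)-\Psi(x).
\end{gathered}
\end{equation}
Here $\beta=O(t)$, and $\beta$ has a leafwise derivative at $y=x$ that is continuous in $x$.

The splittings of $f$ at $x$ and of $g$ at $hx$ decompose the space of symmetric $(k-1)$-linear maps into lines. These lines are continuous in $x$ and invariant under $\cC_n(x)=\cC(T^{n-1}x)\cdots\cC(x)$. We consider \eqref{eq:delta} in one of them. Let $c_n$ be the norm of $\cC_n$ on this line, and let $a_n=\prod_{0\leq m<n}a_f\circ T^m$. By Lemma \ref{lem:livsic}, $c_n/a_n$ is uniformly comparable to one of the ratios \eqref{eq:res} or to its inverse. So it tends uniformly to $0$ or to $\infty$, and being a cocycle it does so exponentially. By \eqref{eq:tau}, $T^n$ multiplies the length of an arc by a factor comparable to $a_n$, as long as the image has length at most $K$.

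If $c_n/a_n\to0$, iterate \eqref{eq:delta} backwards. The remainder after $n$ steps is $O(c_na_n^{-\alpha})$, which tends to zero for $\alpha$ close to $1$. Thus
\[
 \Delta(x,y)=\sum_{n\geq1}\cC_{n-1}(T^{1-n}x)\,\beta(T^{-n}x,T^{-n}y).
\]
If $c_n/a_n\to\infty$, iterate forwards until the first time $N$ at which the arc from $x$ to $y$ has length at least $1$. Then
\[
 \Delta(x,y)=-\sum_{0\leq n<N}\cC_{n+1}(x)^{-1}\beta(T^nx,T^ny)+O(\theta^Nt),
\]
and $N\to\infty$ as $t\to0$. In both cases the $n$-th term is $O(\theta^nt)$, and it has a leafwise derivative at $y=x$ that is continuous in $x$. By dominated convergence, so does $\Delta$.
\end{proof}

\begin{remark}
If $g$ is linear and non-invertible, then (ii) applies for every integer $k\geq2$. Indeed, the eigenvalues $\lambda_u,\lambda_s$ of $g$ are conjugate quadratic irrationals. By Lemma \ref{lem:livsic}, a resonance would mean $\lambda_\sigma=\pm\lambda_u^i\lambda_s^j$ with $i+j=k$. Multiplying by the conjugate identity gives $|\det g|=|\det g|^k$, which is impossible.
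\end{remark}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

In both constructions $f=h^{-1}\circ g\circ h$, with $h$ a $C^1$ diffeomorphism close to the identity. Such an $f$ is automatically Anosov and has the periodic exponents of $g$. We must arrange that $f$ is $C^k$ while $h$ is not $C^{k-1,1}$.

\subsection{A resonant fixed point}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $k\geq3$, or let $A=\left(\begin{smallmatrix}4&2\\1&1\end{smallmatrix}\right)$ and $k\geq4$. In both cases the eigenvalues satisfy $\lambda>2$, $0<\mu<1$ and
\[
 \Lambda:=\mu^{-(k-2)}\geq\lambda.
\]
(For the second matrix, $\lambda<4.6$ and $\mu^{-2}>5$.) From now on $z=(x,y)$ denotes linear coordinates along the eigenvectors $e_u,e_s$.

Choose a smooth function $\psi$, supported near $0\in\T^2$, with $-1\leq\partial_x\psi\leq\Lambda-\lambda$ everywhere and $\psi=(\Lambda-\lambda)x$ near $0$. A product of a function of $x$ and a bump function of $y$ will do. Put $g=A+\psi e_u$. Then
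\begin{equation}\label{eq:Dg}
 Dg^n=\begin{pmatrix}p_n&q_n\\0&\mu^n\end{pmatrix},\qquad
 (\lambda-1)^n\leq p_n\leq\Lambda^n,\qquad |q_n|\leq Cp_n.
\end{equation}
The last bound holds because $q_{n+1}/p_{n+1}-q_n/p_n=O(\mu^n)$. So $g$ is an Anosov endomorphism of degree $\det A$. Near $0$ we have $g(x,y)=(\Lambda x,\mu y)$. Since $\Lambda\mu^{k-2}=1$, the vector field $x^2y^{k-2}e_u$ is invariant there under the pullback $g^*V=(Dg)^{-1}\,V\circ g$.

Say that a map has \emph{size $m$ at scale $\delta$} if its derivatives of each order $j\geq0$ are $O(\delta^{m-j})$ as $\delta\to0$. Suppose that $V$ has size $m>1$, and let $h=\Id+V$. Taylor's formula, after rescaling by $\delta$, shows that $h^{-1}-(\Id-V)$ has size $2m-1$, and then that
\begin{equation}\label{eq:taylor}
 h^{-1}\circ g\circ h=g+Dg\,(V-g^*V)+(\text{a term of size }2m-1).
\end{equation}

\subsection{The invertible case}

Take the first matrix, and let $L(z)=\log\log(1/|z|)$. Let $V$ be smooth away from $0$, small in $C^1$, and equal to $\eps L\,x^2y^{k-2}e_u$ near $0$, with $\eps>0$. Then $h=\Id+V$ is a $C^1$ diffeomorphism fixing $0$. It is not $C^{k-1,1}$, because $V$ is $o(|z|^{k-1})$ but not $O(|z|^k)$.

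Since $g^{-1}(0)=\{0\}$, the map $f=h^{-1}\circ g\circ h$ is smooth away from $0$. Near $0$, the field $V$ has size $k-\frac12$ at scale $|z|$. So \eqref{eq:taylor} gives
\[
 f-g=\eps\Lambda\,(L-L\circ g)\,x^2y^{k-2}e_u+(\text{a term of size }2k-2),
\]
and $2k-2>k$. As $z\to0$, we have $L-L\circ g\to0$ and $D^jL=o(|z|^{-j})$ for $j\geq1$. Hence $D^j(f-g)=o(|z|^{k-j})$ for $0\leq j\leq k$, and $f$ is $C^k$.

\subsection{The non-invertible case}

Take the second matrix. The point $0$ now has other preimages, and we spread the perturbation over them by averaging.

\begin{lemma}\label{lem:avg}
There are $C^\infty$ diffeomorphisms $h_N$ of $\T^2$ such that $h_N\to\Id$ in $C^1$ and $h_N^{-1}\circ g\circ h_N\to g$ in $C^k$, while $\|h_N-\Id\|_{C^k}\to\infty$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\eps<1$, let $\chi_\eps(z)=\chi(-\eps\log|z|)$ and $w=\chi_\eps\,x^2y^{k-2}$. Since $|D^j\chi_\eps|\leq C_j\eps|z|^{-j}$ for $j\geq1$, we have
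\[
 D^kw=\chi_\eps\,D^k(x^2y^{k-2})+O(\eps).
\]
For small $\delta$, consider the vector fields $v_0(z)=\delta^kw(z/\delta)e_u$ on $\T^2$ and
\[
 v_n=(g^n)^*v_0=p_n^{-1}\,v_0\circ g^n.
\]
For fixed $n$ and $\eps$, the field $v_n$ has size $k$ at scale $\delta$, and it equals $x^2y^{k-2}e_u$ near $0$.

We claim that $\|v_n\|_{C^k}\leq C+O_n(\eps)+O_{n,\eps}(\delta)$, with $C$ independent of $n$. The derivatives of order less than $k$ are $O_{n,\eps}(\delta)$. So are all terms of $D^kv_n$ except the one in which $v_0$ is differentiated $k$ times. Up to $O_n(\eps)$, that term is a value of $\chi_\eps$ times the $k$-th derivative of the polynomial
\[
 (\xi,\zeta)\mapsto p_n^{-1}(p_n\xi+q_n\zeta)^2(\mu^n\zeta)^{k-2}e_u.
\]
By \eqref{eq:Dg}, its coefficients are at most $Cp_n\mu^{n(k-2)}\leq C$. This proves the claim.

Given $N$, put $V=N^{-1/2}\sum_{0\leq n<N}v_n$ and $h_N=\Id+V$. Then $V=\sqrt N\,x^2y^{k-2}e_u$ near $0$, and
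\[
 V-g^*V=N^{-1/2}(v_0-v_N).
\]
Choose $\eps$, and then $\delta$, small in terms of $N$. By the claim, $\|V-g^*V\|_{C^k}\leq CN^{-1/2}$. Both $\|V\|_{C^1}$ and the $C^k$ norm of the remainder in \eqref{eq:taylor} are $O_{N,\eps}(\delta^{k-1})$, so they can be made smaller than $1/N$. The lemma follows.
\end{proof}

Let $\mathcal K_j$ be the set of maps $\Id+V$ with $\|V\|_{C^{k-1,1}}\leq j$. It is closed in $C^0$ by the Arzel\`a--Ascoli theorem. Define inductively
\[
 H_0=\Id,\qquad H_j=h_{N_j}\circ H_{j-1},\qquad f_j=H_j^{-1}\circ g\circ H_j.
\]
At step $j$, the map $H_{j-1}$ is a fixed smooth diffeomorphism. By Lemma \ref{lem:avg}, we can therefore take $N_j$ so large that $H_j\notin\mathcal K_j$, $\|f_j-f_{j-1}\|_{C^k}\leq2^{-j}$, and
\[
 \|H_j-H_{j-1}\|_{C^1}\leq4^{-j}\min\big(\{1\}\cup\{\operatorname{dist}_{C^0}(H_i,\mathcal K_i):1\leq i<j\}\big).
\]
Then $f_j$ converges in $C^k$ to a map $f$, and $H_j$ converges in $C^1$ to a map $h$ with $h\circ f=g\circ h$. Since $\|h-\Id\|_{C^1}\leq\frac13$, the map $h$ is a diffeomorphism homotopic to the identity. Finally, $\|h-H_i\|_{C^0}<\operatorname{dist}_{C^0}(H_i,\mathcal K_i)$ for every $i\geq1$. So $h$ lies in no $\mathcal K_i$, and it is not $C^{k-1,1}$. This proves Theorem \ref{thm:B}.\qed

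\end{document}
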